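\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}
\def\bC{{\mathbf C}}
\def\bH{{\mathbf H}}
\def\bR{{\mathbb R}}
\def\mbD{{\mathbb D}}
\def\mbE{{\mathbb E}}
\def\mbL{{\mathbb L}}
\def\sD{{\mathsf D}}
\def\ri{{\mathrm i}}
\def\pd{\partial}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Degenerate Equations with Random Coefficients]
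{Degenerate Stochastic Parabolic Equations with Random Coefficients:
A Wiener Chaos Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H15; Secondary 35R60, 60H07}
\keywords{Degenerate Parabolic Equations, Malliavin Calculus, Measurable
Coefficients, Passive Scalar Equation, Random Operators, Weighted Spaces}

\begin{abstract}
Lototsky and Rozovskii proved that a weakly parabolic linear stochastic
evolution equation with coercive drift, non-random operators, and non-random
input has a unique square integrable Wiener Chaos solution. This theorem is
extended to random, path-dependent operators and free terms. No regularity of
the coefficients in space is required. The operators must have two derivatives
with respect to the Wiener path and satisfy a symmetry condition up to
first-order terms; the free terms must have Malliavin regularity of order
greater than one. Examples show that each of these three orders is optimal.
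For real second-order equations whose coefficients are measurable in space and
depend smoothly on a finite-dimensional diffusion, the symmetry condition is
removed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the linear equation
\begin{equation}\label{eq:main}
du(t)=(\cA u(t)+f(t))dt+(\cM_ku(t)+g_k(t))dw_k(t),\quad 0<t\le T,\quad u(0)=u_0,
\end{equation}
in a normal triple $(V,H,V')$ of separable real Hilbert spaces, with independent
standard Wiener processes $w_k$. The operator $\cA$ is coercive, but the equation
is only weakly parabolic:
$2\langle\cA v,v\rangle+\sum_k\|\cM_kv\|_H^2\le C\|v\|_H^2$.
The energy identity then gives no bound in $V$, and the general solvability
results rely on one of two further assumptions:
\begin{enumerate}
\item[(i)] The coefficients and the input are differentiable in space. They can
then be random; see \cite{Roz,GGK}.
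\item[(ii)] The operators and the input are non-random. The coefficients can then
be merely measurable.
\end{enumerate}

Under (ii), Lototsky and Rozovskii \cite[Theorem 9.1]{LR} proved that
\eqref{eq:main} has a unique Wiener Chaos solution and that $\mbE\|u(t)\|_H^2$
is bounded in terms of the input; see also \cite{LR2}. Their proof is an
induction on the order of the chaos, made possible by the triangular structure
of the system for the Fourier coefficients, known as the propagator. A random
operator destroys this structure, because it couples each chaos to the higher
ones.

Our aim is to solve \eqref{eq:main} when both (i) and (ii) fail. We show that
smoothness in the Wiener path can take the place of smoothness in space. Write
$\cM=(\cM_k)$, and let a prime denote differentiation with respect to the path.
The results are as follows.
\begin{itemize}
\item Suppose that $\cA$ and $\cM$ have two bounded derivatives in the path, the
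skew-symmetric part of $\cA'+\cM^*\cM'$ is of first order, and $f,g$ have
Malliavin regularity of some order $s>1$. Then the Wiener Chaos solution
exists, is square integrable, and is unique in a space with polynomial weights
(Theorem \ref{th:main}). These assumptions hold automatically under (ii).
\item None of the three orders can be improved. Uniqueness fails with $2-\eps$
derivatives. It also fails, even for analytic dependence on $w(t)$, when the
skew-symmetric part has order $1+\eps$. Square integrability fails for $s=1$
(Theorem \ref{th:sharp}).
\item For a real second-order equation in $\bR^d$ whose coefficients are
measurable in $(t,x)$ and depend smoothly on a finite-dimensional diffusion
driven by the same noise, no symmetry condition is needed
(Theorem \ref{th:factor}).
\end{itemize}

Chaos expansions were used for rough transport equations by Le Jan and Raimond
\cite{LJR} and Maurelli \cite{Mau}, and they underlie the current theory of the
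Kraichnan model \cite{DGP}. The coefficients in these works are non-random.
Flandoli, Gubinelli, and Priola \cite{FGP} raised the problem of random
coefficients and observed that shifting the drift by the noise cancels the
regularizing effect of the noise. Duboscq and R\'eveillac \cite{DR} and Zhao
\cite{Zh} showed that Malliavin differentiability of the coefficients restores
this effect for ordinary equations. The noise is additive in \cite{DR} and has a
coefficient that is Lipschitz in space in \cite{Zh}. We know of no earlier
well-posedness result for degenerate equations whose leading coefficients are
both random and merely measurable in space.

The method is an energy estimate in a norm defined by the resolvent of a weighted
number operator. It transfers to the Wiener space the commutator estimates of
Oleinik \cite{OR} and of Krylov and Rozovskii (see \cite{Roz}). A symmetry
condition of the same algebraic form, with derivatives in $x$, was introduced for
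degenerate backward equations by Ma and Yong \cite{MY} and removed by Du, Tang,
and Zhang \cite{DTZ}. The combination $z-\cM v$ used below comes from that theory.
Estimates with weights depending on the number operator also appear in
\cite{GP}, and the smoothing argument for uniqueness is in the spirit of
\cite{DL,AF}. The point specific to the present problem is that the It\^o integral
raises the order of the chaos by one. This produces a dissipative term, which,
by coercivity of $\cA$, absorbs commutators as large as $\|v\|_V^2$.

Section \ref{sec:def} defines the solution, and Section \ref{sec:energy} contains
the assumptions and the energy estimate. The main theorem is proved in Section
\ref{sec:reg}, and its sharpness in Section \ref{sec:sharp}. Second-order
equations without the symmetry condition are treated in Section \ref{sec:factor}.

We use the following notation: $\bH=\ell_2(H)$, $\langle\cdot,\cdot\rangle$ is the
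duality between $V'$ and $V$, $D_i=\pd/\pd x_i$, $\ri=\sqrt{-1}$, and $H^n_2$ is
the Sobolev space. Repeated indices are summed in stochastic differentials and in
differential operators. The letter $C$ stands for constants whose values can change.

\section{Wiener Chaos Solutions of Equations with Random Operators}
\label{sec:def}

In this section we define the product of a random operator and a generalized
random element, and then the solution of \eqref{eq:main}.

Fix positive numbers $\varrho_k$ with $\sum_k\varrho_k=1$. Let $\Omega$ be the
Banach space of continuous paths on $[0,T]$, starting at zero, in the Hilbert space
of sequences with norm $(\sum_k\varrho_ky_k^2)^{1/2}$. The supremum norm in
$\Omega$ is denoted by $|\omega|$. We equip $\Omega$ with the Wiener measure, the
coordinate processes $w_k$, and their completed filtration $\{\cF_t\}$. The number
of the processes $w_k$ can be finite. A Banach-valued function $L$ on $\Omega$ is of
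class $\bC^n_b$ if $L$ and its Fr\'echet derivatives up to order $n$ are continuous
and bounded. The derivative in the direction $\gamma\in\Omega$ is written
$L'_\gamma$.

Let $\cN$ be the number operator, which multiplies the $n$-th Wiener chaos by $n$.
For a separable Hilbert space $X$ and $r\in\bR$, denote by $\mbD^r(X)$ the
completion of the $X$-valued polynomials in the norm
$$
\|v\|_{r,X}^2=\mbE\|(1+\cN)^{r/2}v\|_X^2
=\sum_\alpha(1+|\alpha|)^r\|v_\alpha\|_X^2,
$$
where $v_\alpha$ are the coefficients of $v$ in the Cameron--Martin basis. We keep
the symbol $\mbE$ for the duality between $\mbD^{-r}$ and $\mbD^r$. Conditional
expectations given $\cF_t$ commute with $\cN$ and so act on every $\mbD^r(X)$. Let
$\mbL^r(X)$ be the subspace of $L_2((0,T);\mbD^r(X))$ consisting of the adapted
elements: $\mbE(u(t)|\cF_t)=u(t)$ for almost all $t$. For $G\in\mbL^r(\bH)$, the
It\^o integral $\int_0^tG_kdw_k$ is defined chaos by chaos and belongs to
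$\bC([0,T];\mbD^r(H))$.

Let $I\subset[0,T]$ be an interval of length $\ell$, and $\{h_i\}$, an orthonormal
basis in $L_2(I;\ell_2)$, extended by zero outside $I$. Put
$$
e_i=\int_0^\cdot h_i(t)dt\in\Omega,\qquad \xi_i=\int_I(h_i,dw)_{\ell_2},\qquad
\omega^n=\sum_{i\le n}\xi_ie_i .
$$
Denote by $\pd_i$ the Malliavin derivative in the direction $e_i$, and write
$\nabla_Iv=(\pd_iv)_{i\ge1}$ and $\cN_I=\sum_i\pd_i^*\pd_i$. Thus
$\|\nabla_Iv\|_{0,X}^2=\mbE\sum_i\|\pd_iv\|_X^2=\mbE(\cN_Iv,v)_X$ and
$\cN=\cN_{[0,T]}$.

\begin{lemma}\label{lm:gauss}
The following statements hold with constants independent of $I$ and $n$.
\begin{enumerate}
\item If $S:\Omega\to X$ is linear and bounded, then
$\sum_i\|Se_i\|_X^2\le4\ell\|S\|^2$. If $S$ is a bounded bilinear form on $\Omega$,
then $|\sum_{i\le n}S(e_i,e_i)|\le4\ell\|S\|$.
\item For $\varphi\in\mbD^1(\bR)$,
$\mbE(|\omega^n|^2\varphi^2)\le C\ell\,\mbE(\varphi^2+|\nabla_I\varphi|^2)$.
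\item Let $B_\gamma(\omega):X\to X_1$ be bounded operators depending linearly and
continuously on $\gamma\in\Omega$, and let $\omega\mapsto B(\omega)$ be of class
$\bC_b^1$. Then, for $v\in\mbD^1(X)$ and $\varphi\in\mbD^1(X_1)$,
$$
\Big|\mbE\sum_i(B_{e_i}\pd_iv,\varphi)_{X_1}\Big|
\le C\sqrt\ell\,\|v\|_{0,X}\big(\|\varphi\|_{0,X_1}+\|\nabla_I\varphi\|_{0,X_1}\big).
$$
\item If $L(\omega):X\to X_1$ is an operator function of class $\bC_b^j$, $j=1,2$,
then $v\mapsto Lv$ extends to a bounded map from $\mbD^r(X)$ to $\mbD^r(X_1)$ for
$|r|\le j$. If $j=2$, then $[\cN,L]=\cN L-L\cN$ is bounded from $\mbD^0(X)$ to
$\mbD^{-1}(X_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The path $\omega^n$ is the conditional expectation of
$\omega_I=\int_0^\cdot1_Idw$ given $\xi_1,\dots,\xi_n$. By the Jensen and Doob
inequalities, $\mbE|\omega^n|^2\le4\ell$. It remains to note that
$\sum_{i\le n}\|Se_i\|^2=\mbE\|S\omega^n\|^2$ and
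$\sum_{i\le n}S(e_i,e_i)=\mbE S(\omega^n,\omega^n)$.

(2) By Fernique's theorem, Brownian scaling, and Jensen's inequality, there is a
number $C$ such that $Z=|\omega^n|^2/(C\ell)$ satisfies $\mbE e^Z\le2$. The entropy
inequality and the Gaussian logarithmic Sobolev inequality \cite{Bog} state that
$$
\mbE(Z\varphi^2)\le{\rm Ent}(\varphi^2)+\mbE\varphi^2\,\ln\mbE e^Z,\qquad
{\rm Ent}(\varphi^2)\le2\mbE|\nabla_I\varphi|^2
$$
for functions of $\omega_I$. Apply them with the independent path
$\omega-\omega_I$ fixed, and integrate.

(3) The standard bound for the Skorokhod integral \cite[Section 1.3]{Nu} reads
$$
\mbE\Big\|\sum_i\pd_i^*F_i\Big\|_X^2\le
\mbE\sum_i\|F_i\|_X^2+\mbE\sum_{i,j}\|\pd_jF_i\|_X^2 .
$$
Take $F_i=B_{e_i}^*\varphi$. By (1), used twice for the term containing $B'$, the
right-hand side is at most
$C(\ell+\ell^2)\|\varphi\|_{0,X_1}^2+C\ell\|\nabla_I\varphi\|_{0,X_1}^2$. The
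expression to be estimated equals $\mbE(v,\sum_i\pd_i^*F_i)_X$, and $\ell\le T$.

(4) Take $I=[0,T]$. For $r=0,1,2$, the norm in $\mbD^r$ is equivalent to the sum of
the $L_2$ norms of the Malliavin derivatives up to order $r$. By the Leibniz rule
and (1), both $L$ and $L^*$ are bounded for integer $0\le r\le j$. Duality and
interpolation give the other values of $r$. Finally, for polynomials $v,\varphi$,
$$
\mbE([\cN,L]v,\varphi)_{X_1}=\mbE\sum_i\big((L'_{e_i}v,\pd_i\varphi)_{X_1}
-(L'_{e_i}\pd_iv,\varphi)_{X_1}\big),
$$
which is bounded by $C\|v\|_{0,X}\|\varphi\|_{1,X_1}$ according to (1) and (3).
\end{proof}

Let $\cA(t,\omega):V\to V'$ and $\cM(t,\omega):V\to\bH$ be uniformly bounded linear
operators that are strongly measurable in $(t,\omega)$ and depend on $\omega$ only
through its restriction to $[0,t]$.

\begin{definition}\label{def:sol}
Suppose that $\cA(t,\cdot)$ and $\cM(t,\cdot)$ are of class $\bC^j_b$, uniformly in
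$t$, with $j=1$ or $2$, and let $0\le r\le j$. A process $u\in\mbL^{-r}(V)$ is a
{\bf Wiener Chaos solution} of \eqref{eq:main} if, for almost all $t$,
\begin{equation}\label{eq:sol}
u(t)=u_0+\int_0^t(\cA u+f)(\tau)d\tau+\int_0^t(\cM_ku+g_k)(\tau)dw_k(\tau)
\quad\text{in }\mbD^{-r}(V').
\end{equation}
\end{definition}

We always use the version of $u$ for which \eqref{eq:sol} holds for every $t$.
Equating the Fourier coefficients in \eqref{eq:sol} gives the propagator of
\cite[Section 6]{LR}, so the definition agrees with the one in \cite{LR} when the
operators are non-random. For $r=0$ we get the traditional solution.

Two facts from the traditional theory \cite{Roz} will be used. First, if
$u\in\mbL^0(V)$ and $du=Fdt+G_kdw_k$ with $u(0)\in H$, $F\in\mbL^0(V')$,
$G\in\mbL^0(\bH)$, then $u\in\bC([0,T];\mbD^0(H))$ and
\begin{equation}\label{eq:ito}
\mbE\|u(t)\|_H^2=\|u(0)\|_H^2+\int_0^t\mbE\big(2\langle F,u\rangle+\|G\|_\bH^2\big)d\tau .
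\end{equation}
Second, if $\cA$ is predictable, bounded, and coercive in the sense of {\bf A1}
below, then, for such $u(0),F,G$, the equation $du=(\cA u+F)dt+G_kdw_k$ has a unique
solution in $\mbL^0(V)$.

\section{Energy Estimates in Weighted Wiener Chaos Spaces}
\label{sec:energy}

The purpose of this section is to derive a priori bounds under the following
{\bf assumptions}. All inequalities are required for all $t$, $\omega$, and $v\in V$.
\begin{enumerate}
\item[{\bf A1}] For some positive numbers $\delta$ and $C_1$,
$\langle\cA v,v\rangle+\delta\|v\|_V^2\le C_1\|v\|_H^2$.
\item[{\bf A2}] For some real number $C_2$,
$2\langle\cA v,v\rangle+\|\cM v\|_\bH^2\le C_2\|v\|_H^2$.
\item[{\bf A3}] For some $s>1$,
$\sD_s:=\|u_0\|_H+\|f\|_{\mbL^s(V')}+\|g\|_{\mbL^s(\bH)}<\infty$.
\item[{\bf A4}] The functions $\cA(t,\cdot)$ and $\cM(t,\cdot)$ are of class
$\bC^2_b$, with norms at most $K$.
\end{enumerate}
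To state the last assumption, put $c_0=1+\max(2C_1,C_2)$ and define
\begin{equation}\label{eq:P}
\begin{split}
P(\psi,v)&=c_0(\psi,v)_H-\langle\cA\psi,v\rangle-\langle\cA v,\psi\rangle
-(\cM\psi,\cM v)_\bH,\\
\cK_\gamma&=\cA'_\gamma+\cM^*\cM'_\gamma:V\to V'.
\end{split}
\end{equation}
The form $P$ is symmetric, and $P(v,v)\ge\|v\|_H^2$ by {\bf A2}.
\begin{enumerate}
\item[{\bf A5}] There are operators $\cB_\gamma(t,\omega):V\to H$, linear in
$\gamma\in\Omega$, such that $\cB(t,\cdot)$ is of class $\bC^1_b$ with norm at most
$K$ and, for all $\gamma\in\Omega$ and $\psi\in V$,
\begin{equation}\label{eq:sym}
\big|\langle\cK_\gamma\psi,v\rangle-\langle\cK_\gamma v,\psi\rangle
-(\cB_\gamma\psi,v)_H\big|\le K|\gamma|\,\|v\|_V\,P(\psi,\psi)^{1/2}.
\end{equation}
\end{enumerate}

\begin{remark}
For non-random operators, $\cK_\gamma=0$. Assumption {\bf A5} also holds, with
$\cB=0$, whenever $\cK_\gamma$ is symmetric. For strongly parabolic equations it
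follows from {\bf A4}, because $P(\psi,\psi)$ then dominates a multiple of
$\|\psi\|_V^2$.
\end{remark}

For $v\in V$ and $z\in\bH$, introduce the non-negative quadratic form
\begin{equation}\label{eq:Q}
\begin{split}
Q(v,z)&=P(v,v)+\|z-\cM v\|_\bH^2\\
&=c_0\|v\|_H^2-2\langle\cA v,v\rangle-2(\cM v,z)_\bH+\|z\|_\bH^2 .
\end{split}
\end{equation}
By {\bf A1}, $2\delta\|v\|_V^2\le P(v,v)+\|\cM v\|_\bH^2$, and therefore
\begin{equation}\label{eq:coer}
\delta\|v\|_V^2\le Q(v,z)+\|z\|_\bH^2 .
\end{equation}

The next lemma is the commutator estimate. Its essential feature is that the
right-hand side contains no $V$ norm of a derivative of $v$.

\begin{lemma}\label{lm:comm}
Under {\bf A2}, {\bf A4}, and {\bf A5}, there is a number $C_*$ such that, for every
$t$, every interval $I\subset[0,T]$ of length $\ell$, and all $v\in\mbD^1(V)$,
$z\in\mbD^1(\bH)$,
\begin{equation}\label{eq:comm}
\begin{split}
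2\mbE\langle\cA\cN_Iv,v\rangle&+2\mbE(\cM\cN_Iv,z)_\bH-\|\nabla_Iz\|_{0,\bH}^2\\
&\le c_0\|\nabla_Iv\|_{0,H}^2+\mbE Q(v,z)+C_*\ell\,\|v\|_{0,V}^2 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By density, we can assume that $v$ and $z$ are polynomials in $\xi_1,\dots,\xi_n$
and in finitely many Wiener integrals over $[0,T]\setminus I$. Write
$$
N=\|v\|_{0,V},\qquad Q_0^2=\mbE Q(v,z),\qquad Q_1^2=\mbE\sum_iQ(\pd_iv,\pd_iz),
$$
and $\Gamma=\sqrt\ell\,N(Q_0+Q_1+\sqrt\ell\,N)$. After integration by parts and use
of \eqref{eq:Q}, the left-hand side of \eqref{eq:comm} becomes
$$
c_0\|\nabla_Iv\|_{0,H}^2-Q_1^2
+2\mbE\sum_i\big(\langle\cA'_{e_i}\pd_iv,v\rangle+(\cM'_{e_i}\pd_iv,z)_\bH\big).
$$
Put $R=z-\cM v$. Differentiation of \eqref{eq:P} gives
$\langle\cK_\gamma\psi,v\rangle+\langle\cK_\gamma v,\psi\rangle=-P'_\gamma(\psi,v)$.
Hence the last term above equals $T_1+T_2+T_3$, where
\begin{gather*}
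T_1=2\mbE\sum_i(\cM'_{e_i}\pd_iv,R)_\bH,\qquad
T_2=\mbE\sum_i\big(\langle\cK_{e_i}\pd_iv,v\rangle-\langle\cK_{e_i}v,\pd_iv\rangle\big),\\
T_3=-\mbE\sum_iP'_{e_i}(\pd_iv,v).
\end{gather*}
By Young's inequality, it is enough to show that $|T_j|\le C\Gamma$ for $j=1,2,3$.

We have $\|R\|_{0,\bH}\le Q_0$ and $\pd_iR=(\pd_iz-\cM\pd_iv)-\cM'_{e_i}v$. By Lemma
\ref{lm:gauss}(1), $\|\nabla_IR\|_{0,\bH}\le Q_1+C\sqrt\ell N$. Lemma
\ref{lm:gauss}(3) with $B=\cM'$ now gives $|T_1|\le C\Gamma$.

Since $\|v\|_{0,H}\le Q_0$ and $\|\nabla_Iv\|_{0,H}\le Q_1$, Lemma \ref{lm:gauss}(3)
also gives
$$
\Big|\mbE\sum_i(\cB_{e_i}\pd_iv,v)_H\Big|\le C\Gamma .
$$
For fixed $\omega$ and $v$, the expression under the absolute value in
\eqref{eq:sym} defines a linear map, of norm at most $K\|v\|_V$, from the directions
$\gamma$ to the Hilbert space dual to $(V,P)$. By Lemma \ref{lm:gauss}(1) and the
Cauchy--Schwarz inequality, the remaining part of $T_2$ is at most
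$2K\sqrt\ell NQ_1$ in absolute value.

To estimate $T_3$, use the identity
$2P'_{e_i}(\pd_iv,v)=\pd_i\big(P'_{e_i}(v,v)\big)-P''_{e_i,e_i}(v,v)$ and integrate
by parts:
\begin{equation}\label{eq:T3}
2T_3=\mbE\sum_{i\le n}P''_{e_i,e_i}(v,v)-\mbE P'_{\omega^n}(v,v).
\end{equation}
The first term is bounded by $C\ell N^2$, by Lemma \ref{lm:gauss}(1). Because $P$ is
non-negative at every point of $\Omega$, Taylor's formula shows that
$P(v,v)+\tau P'_\gamma(v,v)+C\tau^2|\gamma|^2\|v\|_V^2\ge0$ for all real $\tau$. This
gives Glaeser's inequality
\begin{equation}\label{eq:gla}
|P'_\gamma(v,v)|\le C|\gamma|\,\|v\|_V\,P(v,v)^{1/2}.
\end{equation}
Let $\varphi=(P(v,v)+\eps^2)^{1/2}$ with $\eps>0$. Then
$\|\varphi\|_{0,\bR}\le Q_0+\eps$ and
$$
\pd_i\varphi=\frac{P'_{e_i}(v,v)+2P(\pd_iv,v)}{2\varphi},
$$
so that $\|\nabla_I\varphi\|_{0,\bR}\le Q_1+C\sqrt\ell N$ by \eqref{eq:gla} and Lemma
\ref{lm:gauss}(1). By \eqref{eq:gla} and Lemma \ref{lm:gauss}(2), the second term in
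\eqref{eq:T3} is bounded by
$$
CN\big(\mbE|\omega^n|^2\varphi^2\big)^{1/2}
\le C\sqrt\ell\,N(Q_0+\eps+Q_1+\sqrt\ell N).
$$
Let $\eps\to0$. Lemma \ref{lm:comm} is proved.
\end{proof}

\begin{proposition}\label{prop:apriori}
Assume {\bf A1}, {\bf A2}, {\bf A4}, and {\bf A5}. Let $u\in\mbL^{-1}(V)$ be a Wiener
Chaos solution of \eqref{eq:main} with $u_0\in H$, $f\in\mbL^{-1}(V')$,
$g\in\mbL^{-1}(\bH)$, and put $G=\cM u+g$. Then, for every $s>1$,
\begin{equation}\label{eq:ap1}
\|u\|_{\mbL^{-s}(V)}+\|G\|_{\mbL^{-s}(\bH)}\le C\sD_s .
\end{equation}
If $u_0=0$, then also
\begin{align}
\sup_t\|u(t)\|_{-1,H}^2&\le C\big(\|f\|_{\mbL^0(V')}^2+\|g\|_{\mbL^0(\bH)}^2\big),
\label{eq:ap2}\\
\sup_t\|u(t)\|_{-1,H}^2&\le C\big(\|f\|_{\mbL^{-1}(V')}\|u\|_{\mbL^{-1}(V)}
+\|g\|_{\mbL^{-1}(\bH)}\|G\|_{\mbL^{-1}(\bH)}\big).\label{eq:ap3}
\end{align}
The constants depend only on $\delta,C_1,C_2,K,T$, $\{\varrho_k\}$, and, in
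\eqref{eq:ap1}, on $s$.
\end{proposition}

\begin{proof}
Divide $[0,T]$ into consecutive intervals $I_1,\dots,I_J$ of equal length $\ell$ so
that $8C_*\ell\le\delta$. For $\lambda\ge\lambda_0:=2^{J+2}$, define
$$
\Lambda=\lambda+\sum_{k=1}^J2^k\cN_{I_k},\qquad v(t)=\Lambda^{-1}u(t),\qquad
z(t)=(\Lambda+2^j)^{-1}G(t)\ \text{ for }t\in I_j .
$$
Then $v\in\mbL^1(V)$ and $z\in\mbL^1(\bH)$. The energy is
$$
\cE(t)=\mbE(u,v)_H=\lambda\|v\|_{0,H}^2+\sum_k2^k\|\nabla_{I_k}v\|_{0,H}^2 .
$$

The operators $\cN_{I_k}$ commute. The projection on their joint eigenspace with
eigenvalues $(n_1,\dots,n_J)$ multiplies the kernel of a multiple Wiener integral by
the indicator of the set where, for every $k$, exactly $n_k$ time arguments lie in
$I_k$. These projections preserve adaptedness, and It\^o integration over $I_j$
increases $n_j$ by one. Apply \eqref{eq:ito} to each projection of $u$, divide by
$\lambda+\sum_k2^kn_k$, and add the results. We find that $\cE$ is absolutely
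continuous, $\cE(0)=\lambda^{-1}\|u_0\|_H^2$, and
$$
\dot\cE=2\mbE\langle\cA u+f,v\rangle+\mbE(G,z)_\bH .
$$
For $t\in I_j$, write $\mbE(G,z)_\bH=2\mbE(G,z)_\bH-\mbE((\Lambda+2^j)z,z)_\bH$. With
the notation $\Phi=\mbE\langle f,v\rangle+\mbE(g,z)_\bH$, this gives
$$
\dot\cE=2\mbE\langle\cA\Lambda v,v\rangle+2\mbE(\cM\Lambda v,z)_\bH
-\mbE(\Lambda z,z)_\bH-2^j\|z\|_{0,\bH}^2+2\Phi .
$$
By adaptedness, $\cN_{I_k}v(t)=0$ and $\cN_{I_k}z(t)=0$ for $k>j$. Use \eqref{eq:Q}
for the term $\lambda$ of $\Lambda$, and Lemma \ref{lm:comm} for the terms with
$k\le j$. Since $\sum_{k\le j}2^k\le2^{j+1}$,
\begin{align*}
\dot\cE&\le c_0\cE-(\lambda-2^{j+1})\mbE Q(v,z)+2^{j+1}C_*\ell\|v\|_{0,V}^2
-2^j\|z\|_{0,\bH}^2+2\Phi\\
&\le c_0\cE-2^j\Big(\mbE Q(v,z)+\|z\|_{0,\bH}^2-\frac\delta4\|v\|_{0,V}^2\Big)+2\Phi .
\end{align*}
By \eqref{eq:coer}, the expression in parentheses is at least
$\frac\delta4\|v\|_{0,V}^2+\frac12\|z\|_{0,\bH}^2$. The Gronwall inequality yields
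\begin{equation}\label{eq:energy}
\sup_t\cE(t)+\|v\|_{\mbL^0(V)}^2+\|z\|_{\mbL^0(\bH)}^2
\le C\Big(\frac{\|u_0\|_H^2}\lambda+\int_0^T|\Phi|dt\Big),
\end{equation}
where $C$ does not depend on $\lambda$.

For $\lambda=\lambda_0$, the energy is equivalent to $\|u\|_{-1,H}^2$. Estimating
$\Phi$ in $\mbD^0$ and absorbing the norms of $v$ and $z$, we get \eqref{eq:ap2}.
Estimating $\Phi$ by the duality between $\mbD^{-1}$ and $\mbD^1$, we get
\eqref{eq:ap3}.

Denote by $N$ the left-hand side of \eqref{eq:ap1}; it is finite. The operators
$\lambda\Lambda^{-1}$ and $\lambda(\Lambda+2^j)^{-1}$ are contractions in
$\mbD^{-s}$, so \eqref{eq:energy} implies
$$
\lambda\big(\|v\|_{\mbL^0(V)}^2+\|z\|_{\mbL^0(\bH)}^2\big)\le C(\sD_s^2+\sD_sN),
\qquad\lambda\ge\lambda_0 .
$$
Multiply by $\lambda^{-s}$, which is integrable at infinity, and integrate in
$\lambda$. On the $n$-th chaos, the eigenvalues of $\Lambda$ and $\Lambda+2^j$ have
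the form $\lambda+\mu$ with $0\le\mu\le2^J(n+1)$. Moreover,
$$
\int_{\lambda_0}^\infty\frac{\lambda^{1-s}d\lambda}{(\lambda+\mu)^2}
\ge\int_{\lambda_0+\mu}^{2(\lambda_0+\mu)}\frac{\lambda^{1-s}d\lambda}{(\lambda+\mu)^2}
\ge C^{-1}(1+\mu)^{-s}.
$$
Consequently $N^2\le C(\sD_s^2+\sD_sN)$, and \eqref{eq:ap1} follows. Proposition
\ref{prop:apriori} is proved.
\end{proof}

\section{Existence, Uniqueness, and Regularity}
\label{sec:reg}

We now prove the main theorem. For a random operator $\cA$, the iterated It\^o
integrals of \cite{LR} are replaced with the traditional solutions of the equations
\begin{equation}\label{eq:iter}
\begin{aligned}
du^{(0)}&=(\cA u^{(0)}+f)dt,& u^{(0)}(0)&=u_0,\\
du^{(n)}&=\cA u^{(n)}dt+G^{(n)}_kdw_k,& u^{(n)}(0)&=0,\quad n\ge1,
\end{aligned}
\end{equation}
where $G^{(1)}=\cM u^{(0)}+g$ and $G^{(n+1)}=\cM u^{(n)}$ for $n\ge1$.

\begin{theorem}\label{th:main}
Let {\bf A1}--{\bf A5} hold. Then equation \eqref{eq:main} has exactly one Wiener
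Chaos solution $u$ in $\mbL^{-3/2}(V)$. Moreover:
\begin{enumerate}
\item $u\in\mbL^{-r}(V)$ for every $r>1$, and $u\in\bC([0,T];\mbD^{-r}(H))$ for every
$r>0$.
\item For every $t\in[0,T]$, $u(t)\in L_2(\Omega;H)$, and
\begin{equation}\label{eq:est}
\sup_t\mbE\|u(t)\|_H^2+\|u\|_{\mbL^{-s}(V)}^2
\le C\big(\|u_0\|_H^2+\|f\|_{\mbL^s(V')}^2+\|g\|_{\mbL^s(\bH)}^2\big).
\end{equation}
If $f=0$ and $g=0$, then $\mbE\|u(t)\|_H^2\le e^{C_2t}\|u_0\|_H^2$.
\item The series $\sum_nu^{(n)}$ is Abel summable to $u$: for $0<q<1$,
\begin{equation}\label{eq:abel}
\sup_t\Big\|u(t)-\sum_{n\ge0}q^nu^{(n)}(t)\Big\|_{-1,H}\le C\sD_s\sqrt{1-q}.
\end{equation}
\end{enumerate}
The number $C$ depends only on $s,\delta,C_1,C_2,K,T$, and $\{\varrho_k\}$.
\end{theorem}

\begin{proof}
Since $\sD_s$ increases with $s$, it is enough to consider an arbitrary
$s\in(1,3/2]$ for which $\sD_s<\infty$.

{\em Step 1. Approximation.} By \eqref{eq:ito}, for $n\ge1$,
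\begin{align*}
e^{-c_0t}\mbE\|u^{(n)}(t)\|_H^2
&+\mbE\int_0^te^{-c_0\tau}\big(c_0\|u^{(n)}\|_H^2-2\langle\cA u^{(n)},u^{(n)}\rangle\big)d\tau\\
&=\mbE\int_0^te^{-c_0\tau}\|G^{(n)}\|_\bH^2d\tau .
\end{align*}
The expression in parentheses dominates both $\|G^{(n+1)}\|_\bH^2$ and
$2\delta\|u^{(n)}\|_V^2$. By induction, the sequence $u^{(n)}$ is bounded in
$\mbL^0(V)\cap\bC([0,T];\mbD^0(H))$. For $0<q<1$, the series $u^q=\sum_nq^nu^{(n)}$
therefore converges in this space to a traditional solution of
\begin{equation}\label{eq:q}
du^q=(\cA u^q+f)dt+q(\cM_ku^q+g_k)dw_k,\qquad u^q(0)=u_0 .
\end{equation}
This step uses only {\bf A1}, {\bf A2}, boundedness of the operators, and
square integrability of the input.

{\em Step 2. Uniform bounds.} The pair $(\cA,q\cM)$ satisfies {\bf A1}, {\bf A2},
and {\bf A4} with the same constants. For this pair, the objects \eqref{eq:P} are
\begin{align*}
P_q(\psi,\psi)&=q^2P(\psi,\psi)+(1-q^2)\big(c_0\|\psi\|_H^2-2\langle\cA\psi,\psi\rangle\big),\\
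\cK^q_\gamma&=q^2\cK_\gamma+(1-q^2)\cA'_\gamma .
\end{align*}
We have $P_q(\psi,\psi)\ge P(\psi,\psi)$ and
$P_q(\psi,\psi)\ge2\delta(1-q^2)\|\psi\|_V^2$. Hence $(\cA,q\cM)$ satisfies {\bf A5}
with $q^2\cB$ in place of $\cB$ and with the constant $K(1+\sqrt{2/\delta})$.
Proposition \ref{prop:apriori} thus applies uniformly in $q$. In particular, with
$G^q=q(\cM u^q+g)$,
\begin{equation}\label{eq:q1}
\|u^q\|_{\mbL^{-s}(V)}+\|G^q\|_{\mbL^{-s}(\bH)}\le C\sD_s .
\end{equation}
Since $\|G^q\|_\bH^2\le q^2\|\cM u^q\|_\bH^2+2q(g,G^q)_\bH$, equality \eqref{eq:ito}
gives
$$
\frac d{dt}\mbE\|u^q\|_H^2+\mbE P_q(u^q,u^q)\le c_0\mbE\|u^q\|_H^2
+2\mbE\langle f,u^q\rangle+2q\mbE(g,G^q)_\bH .
$$
By \eqref{eq:q1}, the last two terms have $L_1((0,T))$ norms at most $C\sD_s^2$. As a
result,
\begin{equation}\label{eq:q2}
\sup_t\mbE\|u^q(t)\|_H^2+(1-q)\|u^q\|_{\mbL^0(V)}^2\le C\sD_s^2 .
\end{equation}
If $f=0$ and $g=0$, then \eqref{eq:ito} and {\bf A2} give
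$\mbE\|u^q(t)\|_H^2\le e^{C_2t}\|u_0\|_H^2$.

{\em Step 3. Passage to the limit.} Let $q<p<1$. The difference $u^p-u^q$ solves the
equation with the operators $(\cA,p\cM)$, zero initial condition, zero free term in
the drift, and the free term $(p-q)(\cM u^q+g)$ in the stochastic part. By
\eqref{eq:ap2} and \eqref{eq:q2},
$$
\sup_t\|u^p(t)-u^q(t)\|_{-1,H}^2\le C(1-q)^2\|\cM u^q+g\|_{\mbL^0(\bH)}^2
\le C(1-q)\sD_s^2 .
$$
Thus, as $q\uparrow1$, $u^q$ converges in $\bC([0,T];\mbD^{-1}(H))$ to a limit $u$
satisfying \eqref{eq:abel}. By \eqref{eq:q1} and \eqref{eq:q2}, $u^q\to u$ weakly in
$\mbL^{-s}(V)$, and $u^q(t)\to u(t)$ weakly in $L_2(\Omega;H)$ for every $t$. This
proves (2). By Lemma \ref{lm:gauss}(4), the integrals in \eqref{eq:sol} are weakly
continuous functions of $u\in\mbL^{-s}(V)$, so $u$ is a Wiener Chaos solution. The
first statement in (1) holds because $s$ can be taken arbitrarily close to one. The
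second follows by interpolation between continuity in $\mbD^{-1}(H)$ and boundedness
in $\mbD^0(H)$.

{\em Step 4. Uniqueness.} Let $u\in\mbL^{-3/2}(V)$ be a solution with zero input. For
$0<\eps<1$, put $u_\eps=(1+\eps\cN)^{-1}u\in\mbL^0(V)$. Then
\begin{align*}
\cA u&=(1+\eps\cN)\cA u_\eps-\eps[\cN,\cA]u_\eps,\\
\cM u&=(1+\eps+\eps\cN)\cM u_\eps-\eps(\cM+[\cN,\cM])u_\eps .
\end{align*}
When $(1+\eps\cN)^{-1}$ is moved inside the It\^o integral, it becomes
$(1+\eps+\eps\cN)^{-1}$. Therefore $u_\eps$ solves \eqref{eq:main} with zero initial
condition and the free terms
$$
f_\eps=-\eps(1+\eps\cN)^{-1}[\cN,\cA]u_\eps,\qquad
g_\eps=-\eps(1+\eps+\eps\cN)^{-1}(\cM+[\cN,\cM])u_\eps .
$$
By Lemma \ref{lm:gauss}(4), their norms in $\mbL^{-1}$ are at most
$C\eps\|u_\eps\|_{\mbL^0(V)}$. Inequality \eqref{eq:ap3} implies
\begin{equation}\label{eq:uniq}
\sup_t\|u_\eps(t)\|_{-1,H}^2\le C\eps\|u_\eps\|_{\mbL^0(V)}
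\big(\|u_\eps\|_{\mbL^{-1}(V)}+\eps\|u_\eps\|_{\mbL^0(V)}\big).
\end{equation}
For $0<\theta\le1$, the numbers $(\eps(1+n))^\theta/(1+\eps n)$ do not exceed one and
tend to zero with $\eps$ for each $n$. Taking $\theta=3/4$ and $\theta=1/4$, we
conclude by dominated convergence that
$$
\|u_\eps\|_{\mbL^0(V)}=o(\eps^{-3/4}),\qquad\|u_\eps\|_{\mbL^{-1}(V)}=o(\eps^{-1/4}).
$$
The right-hand side of \eqref{eq:uniq} tends to zero, and so $u=0$. Theorem
\ref{th:main} is proved.
\end{proof}

\begin{remark}
If the operators and the input are non-random, then $u^{(n)}$ is the component of $u$
in the $n$-th chaos, $\sD_s$ does not depend on $s$, and uniqueness among all formal
series follows from the triangular form of the propagator. We then recover
\cite[Theorem 9.1]{LR}, up to the value of the constant, with the geometric weights
in the $V$-valued estimate improved to $(1+|\alpha|)^{-r}$, $r>1$.
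\end{remark}

As an application, take $V=H^1_2(\bR^d)$ and $H=L_2(\bR^d)$, and consider the equation
\begin{equation}\label{eq:spde}
du=\big(D_i(a_{ij}D_ju)+b_iD_iu+cu+f\big)dt+(\sigma_{ik}D_iu+\nu_ku+g_k)dw_k
\end{equation}
with real, bounded, predictable coefficients; the sequences $(\sigma_{ik})_k$ and
$(\nu_k)_k$ are regarded as $\ell_2$-valued functions. Suppose that, for some
$\delta>0$ and all $\zeta\in\bR^d$,
\begin{equation}\label{eq:struct}
a_{ij}\zeta_i\zeta_j\ge\delta|\zeta|^2,\qquad
(2a_{ij}-\sigma_{ik}\sigma_{jk})\zeta_i\zeta_j\ge0,\qquad
D_i(b_i+\sigma_{ik}\nu_k)\ge-K,
\end{equation}
the last inequality being understood in the sense of distributions. The first
inequality implies {\bf A1}. The other two imply {\bf A2}, because the first-order
terms in $2\langle\cA v,v\rangle+\|\cM v\|_\bH^2$ add up to
$\int(b_i+\sigma_{ik}\nu_k)D_i(v^2)dx$.

\begin{corollary}\label{cor:spde}
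In addition to \eqref{eq:struct} and {\bf A3}, assume that the coefficients are
$L_\infty(\bR^d)$-valued functions of $\omega$ of class $\bC^2_b$, uniformly in $t$,
and that, for all $i,j$ and $\gamma\in\Omega$,
\begin{equation}\label{eq:MY}
a_{ij}=a_{ji},\qquad(\sigma_{ik})'_\gamma\,\sigma_{jk}=\sigma_{ik}\,(\sigma_{jk})'_\gamma .
\end{equation}
Then all conclusions of Theorem \ref{th:main} hold for equation \eqref{eq:spde}.
\end{corollary}

\begin{proof}
Assumption {\bf A4} is clear. By \eqref{eq:MY},
$$
\langle\cK_\gamma\psi,v\rangle-\langle\cK_\gamma v,\psi\rangle
=\int_{\bR^d}\tilde b_i(vD_i\psi-\psi D_iv)dx,\qquad
\tilde b_i=(b_i)'_\gamma+(\sigma_{ik})'_\gamma\nu_k-\sigma_{ik}(\nu_k)'_\gamma .
$$
Hence {\bf A5} holds with $\cB_\gamma=\tilde b_iD_i$.
\end{proof}

\begin{example}
The condition on $\sigma$ in \eqref{eq:MY} always holds if $d=1$. In any dimension,
it holds if each vector field $\sigma_{\cdot k}$ is a non-random field multiplied by
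a random scalar function of $(t,x)$. In particular, let $\sigma_k(x)$ be the
non-Lipschitz fields of the incompressible Kraichnan model, normalized as in
\cite[Section 12]{LR}. Corollary \ref{cor:spde} applies to the passive scalar equation
$$
d\theta=\Big(\frac{\kappa^2}2\Delta\theta-\mathbf b\cdot\nabla\theta\Big)dt
-\kappa\,\sigma_k\cdot\nabla\theta\,dw_k
$$
with a random intensity $\kappa(t,\omega)\ge\kappa_0>0$ and a random divergence-free
mean flow $\mathbf b(t,x,\omega)$ that is only bounded and measurable in $x$,
provided both are adapted and of class $\bC^2_b$ in $\omega$, uniformly in $t$.
\end{example}

\section{Sharpness of the Assumptions}
\label{sec:sharp}

In this section we show that the orders in {\bf A3}--{\bf A5} are optimal. We say
that {\em uniqueness fails} if the equation with zero input has a non-zero Wiener
Chaos solution $u\in\mbL^{-1}(V)$ with $\sup_{t,\omega}\|u(t)\|_H<\infty$.

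\begin{theorem}\label{th:sharp}
Let $0<\eps<1$. Each of the following situations occurs for an equation that is
driven by one Wiener process, has a non-random operator $\cM$, and satisfies {\bf A1}
and {\bf A2}.
\begin{enumerate}
\item The operator $\cA$ is a trigonometric polynomial in $w(t)$, so that {\bf A4}
holds. Inequality \eqref{eq:sym} holds with $\|\psi\|_H^{1-\eps}\|\psi\|_V^\eps$ in
place of $P(\psi,\psi)^{1/2}$. Uniqueness fails.
\item The operator $\cA$ is symmetric, so that {\bf A5} holds. It is of class
$\bC^1_b$, and $\cA'$ is H\"older continuous of order $1-\eps$. Uniqueness fails.
\item The operator $\cA$ is non-random, $u_0=0$, $g=0$, and $f\in\mbL^1(V')$, but
$u(t)\notin L_2(\Omega;H)$ for every $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The construction combines the shift by the noise, as in \cite{FGP}, with Jacobi
matrices in the limit circle case; cf. \cite[Chapter VII]{Ber}.

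Let $H$ be the space of complex square summable sequences $(v_n)_{n\ge1}$, regarded
as a real Hilbert space. Given numbers $\mu_n\ge1$, put
$\|v\|_V^2=\sum_n\mu_n^2|v_n|^2$ and $(\cM v)_n=\ri\mu_nv_n$. Let $\cT$ be a real
tridiagonal matrix such that $|\cT_{nm}|\le C\mu_n\mu_m$ and
$\langle\cT v,v\rangle\le0$. Define
\begin{equation}\label{eq:exA}
(\cA v)_n=-\frac{\mu_n^2}2v_n+\sum_m\cT_{nm}e^{\ri(\mu_n-\mu_m)w(t)}v_m .
\end{equation}
The second term is $\cT$ conjugated by an isometry, so {\bf A1} and {\bf A2} hold.
The squared norms of the chaos components of $e^{\ri\mu w(t)}$ form the Poisson
distribution with mean $\mu^2t$. Therefore
\begin{equation}\label{eq:pois}
\|e^{\ri\mu w(t)}\|_{1,\mathbb C}^2=1+\mu^2t,\qquad
\|e^{\ri\mu w(t)}\|_{-1,\mathbb C}^2=\frac{1-e^{-\mu^2t}}{\mu^2t}.
\end{equation}

We claim that uniqueness fails if $\cT\phi=\phi$, coordinate by coordinate, for some
non-zero $\phi\in H$. The finite sections of $\cT$ generate contraction semigroups.
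By the Arzel\`a--Ascoli theorem and the diagonal argument, the system $\dot v=\cT v$
has a coordinate-wise solution $\tilde v$ with $\tilde v(0)=\phi$ and
$\|\tilde v(t)\|_H\le\|\phi\|_H$. Put $v(t)=0$ for $t\le T/2$ and
$v(T/2+t)=e^t\phi-\tilde v(t)$ for $0\le t\le T/2$. This is a non-zero bounded solution
of the same system. By the It\^o formula, $u_n(t)=e^{\ri\mu_nw(t)}v_n(t)$ satisfies each
coordinate of \eqref{eq:main} with zero input. By \eqref{eq:pois},
$\|u(t)\|_{-1,V}^2\le\|v(t)\|_H^2/t$, so $u\in\mbL^{-1}(V)$. If $\cA$ is of class
$\bC^1_b$, then both sides of \eqref{eq:sol} belong to $\mbD^{-1}(V')$ and have the
same coordinates. The claim follows.

(1) Take $\mu_n=n$ and
$$
(\cT v)_n=\tau_nv_{n+1}-\tau_{n-1}v_{n-1},\qquad
\tau_n=\big(n(n+1)/2\big)^{(1+\eps)/2},\quad n\ge0 .
$$
This matrix is skew-symmetric. The entries of $\cK_\gamma=\cA'_\gamma$ in the $n$-th
row are bounded by $C|\gamma|n^{1+\eps}$, and H\"older's inequality gives the stated
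form of \eqref{eq:sym} with $\cB=0$. Define $\phi$ by $\phi_1=1$ and
$\tau_n\phi_{n+1}=\phi_n+\tau_{n-1}\phi_{n-1}$. Since $\tau_{n+1}\le4\tau_n$ and
$\tau_{n-1}\tau_{n+1}\le\tau_n^2$, the positive numbers $p_n=\sqrt{\tau_n}\phi_n$
satisfy
$$
p_{n+1}\le\frac2{\tau_n}p_n+p_{n-1}\le\Big(1+\frac2{\tau_n}\Big)\max(p_n,p_{n-1}),
\qquad n\ge2 .
$$
Because $\sum_n1/\tau_n<\infty$, the sequence $p_n$ is bounded and $\phi\in H$.

(2) Take $\mu_n=2^n$ and $\theta=2^{-\eps/2}$, and let $\cT$ be the symmetric matrix
with
$$
\langle\cT v,v\rangle=-\sum_{n\ge1}|\theta^{-n-1}v_{n+1}-\theta^{-n}v_n|^2 .
$$
In the normalized coordinates of $V$ and $V'$, the off-diagonal entries of
\eqref{eq:exA} have the form $c_ne^{\pm\ri2^nw(t)}$ with $|c_n|\le C2^{(\eps-2)n}$.
As functions of $w(t)$, they have derivatives that are bounded and H\"older continuous
of order $1-\eps$, uniformly in $n$. The matrix is tridiagonal, so the same is true of
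$\cA$ in the operator norm. Write $\phi_n=\theta^nx_n$, $d_n=x_{n+1}-x_n$, and $d_0=0$.
The equation $\cT\phi=\phi$ becomes $d_n=d_{n-1}+\theta^{2n}x_n$. If $x_1=1$, then
$d_n$ increases and $x_n\le n\max(1,d_{n-1})$. Hence
$$
\max(1,d_n)\le(1+n\theta^{2n})\max(1,d_{n-1}).
$$
It follows that $x_n\le Cn$ and $\phi\in H$.

(3) Take $\mu_n=2^n$, $\cT=0$, and $f_n(t)=n^{-3/2}(t+4^{-n})^{-1}e^{\ri2^nw(t)}$. By
\eqref{eq:pois},
$$
\|f\|_{\mbL^1(V')}^2=\sum_nn^{-3}\ln(1+4^nT)<\infty .
$$
The propagator is triangular, and its only solution has the coordinates
$$
u_n(t)=n^{-3/2}\ln(1+4^nt)\,e^{\ri2^nw(t)}.
$$
Then $\sum_n\mbE|u_n(t)|^2=\infty$ for every $t>0$. Theorem \ref{th:sharp} is proved.
\end{proof}

\begin{example}\label{ex:complex}
The construction in part (1) also works for $\eps=1$. In terms of the function
$u=\sum_{n\ge1}u_ne^{\ri nx}$ on the circle, the equation becomes
$$
du=\Big(\frac12u_{xx}+\ri\big(\sin(x+w(t))\,u_x\big)_x\Big)dt+u_x\,dw(t).
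$$
This is a real system of two equations with analytic coefficients. It satisfies
{\bf A1}--{\bf A4}, and uniqueness fails.
\end{example}

\section{Second-Order Equations Without the Symmetry Condition}
\label{sec:factor}

By Example \ref{ex:complex}, {\bf A5} cannot be dropped for systems, even if the
coefficients depend smoothly on $w(t)$ alone. We now show that the single real
equation \eqref{eq:spde} behaves differently.

Call a measurable function of $(t,x,y)$ {\em admissible} if it is infinitely
differentiable in $y$ and is bounded together with each of its derivatives in $y$. No
regularity in $(t,x)$ is required. We make the following {\bf assumptions}.
\begin{enumerate}
\item[{\bf B1}] The $\bR^m$-valued process $Y$ solves
$dY=\beta_0(t,Y)dt+\beta_k(t,Y)dw_k$ with non-random $Y(0)$, where $\beta_0$ and the
$\ell_2(\bR^m)$-valued function $(\beta_k)_{k\ge1}$ are admissible.
\item[{\bf B2}] The coefficients of \eqref{eq:spde} are admissible functions evaluated
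at $y=Y(t)$, and \eqref{eq:struct} holds for every $y$.
\item[{\bf B3}] We have $u_0\in H$, $f=f(t,Y(t))$, and $g=g(t,Y(t))$, where $f,g$ are
smooth in $y$ and
$$
\sD^2:=\|u_0\|_H^2+\sum_{j\le m+4}\int_0^T\sup_y
\big(\|\nabla_y^jf(t,y)\|_{V'}^2+\|\nabla_y^jg(t,y)\|_\bH^2\big)dt<\infty .
$$
\end{enumerate}
For example, $Y$ can be any finite collection of the processes $w_k(t\wedge t_j)$.

The derivatives of $Y$ in the path need not be bounded, so Definition \ref{def:sol}
must be modified. We test the equation against smooth functions of $Y$ and of Wiener
integrals. For $h\in L_\infty((0,T);\ell_2)$, the process
$Y^h=(Y,\int_0^\cdot h_kdw_k)$ satisfies {\bf B1} in dimension $m+1$; we keep the
notation $\beta_0,\beta_k$ for its coefficients. From now on $y\in\bR^{m+1}$,
$\pd_j=\pd/\pd y_j$, and $\cH^n(X)=H_2^n(\bR^{m+1};X)$. For $u\in\mbL^0(H)$, define the
$H$-valued measure $U^h(t)$ by
$$
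\langle U^h(t),\phi\rangle=\mbE\big(u(t),\phi(Y^h(t))\big)_H .
$$
If $u$ is a traditional solution of \eqref{eq:spde}, then the It\^o formula gives, for
$\phi\in\bC_0^\infty(\bR^{m+1};V)$,
\begin{equation}\label{eq:U}
\langle U^h(t),\phi\rangle=\big(u_0,\phi(Y^h(0))\big)_H
+\int_0^t\big(\langle U^h,\cL\phi\rangle+\Phi(\phi)\big)d\tau,
\end{equation}
where
\begin{align*}
\cL\phi&=\cA^*\phi+\cM_k^*(\beta_k\cdot\nabla_y\phi)
+\tfrac12\beta_{jk}\beta_{lk}\pd_j\pd_l\phi+\beta_0\cdot\nabla_y\phi,\\
\Phi(\phi)&=\mbE\Big(\langle f,\phi(Y^h)\rangle
+\big(g_k,(\beta_k\cdot\nabla_y\phi)(Y^h)\big)_H\Big).
\end{align*}
Equation \eqref{eq:U} plays the role of the S-transformed equation in
\cite[Section 8]{LR}.

\begin{definition}\label{def:cond}
A process $u\in\mbL^0(H)$ is a {\bf generalized solution} of \eqref{eq:spde} if, for
every $h\in L_\infty((0,T);\ell_2)$, there is an $n$ such that
$U^h\in L_2((0,T);\cH^{-n}(V))$, and \eqref{eq:U} holds for all $\phi$ and almost all $t$.
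\end{definition}

The operator $\cL$ corresponds to a bilinear form
\begin{equation}\label{eq:form}
-\langle\psi,\cL\phi\rangle=\sum_{p,p'}\iint\mathbf a^{pp'}\,\pd_p\phi\,\pd_{p'}\psi\,dx\,dy
\end{equation}
with admissible coefficients. Here $\pd_p$ and $\pd_{p'}$ run over the identity and
the first derivatives in $x$ and $y$. By \eqref{eq:struct}, the principal symbol
$$
\mathbf s(\zeta,\eta)=a_{ij}\zeta_i\zeta_j-\sigma_{ik}\zeta_i\,(\beta_k\cdot\eta)
+\frac12\sum_k(\beta_k\cdot\eta)^2
$$
satisfies
\begin{equation}\label{eq:symb}
\mathbf s(\zeta,\eta)\ge0,\qquad\mathbf s(\zeta,0)\ge\delta|\zeta|^2 .
\end{equation}
The next lemma is an estimate of Oleinik's type in which no derivative in $x$ falls on
the coefficients.

\begin{lemma}\label{lm:ol}
Let $\cL$ be any operator of the form \eqref{eq:form} with real admissible coefficients
and with principal symbol satisfying \eqref{eq:symb}. For every integer $n\ge1$, there
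are positive numbers $\eps$ and $C$ such that $\Lambda=\sum_{k=0}^n(-\eps\Delta_y)^k$
satisfies
$$
\langle\Lambda\phi,\cL\phi\rangle\le C\|\phi\|_{\cH^n(H)}^2-C^{-1}\|\phi\|_{\cH^{n-1}(V)}^2,
\qquad\phi\in\cH^{n+1}(V).
$$
These numbers depend only on $n,d,m,\delta$, and the bounds on the coefficients and
their derivatives in $y$.
\end{lemma}

\begin{proof}
We can assume that $\phi$ is smooth and compactly supported in $(x,y)$. In this proof,
$\|\cdot\|$ and $\|\cdot\|_1$ are the $L_2$ and $H^1_2$ norms in $(x,y)$, and $F$
denotes admissible functions.

By \eqref{eq:symb}, the minimum of $\mathbf s(\cdot,\eta)$ is attained at
$\zeta=\mathbf c\eta$, where $\mathbf c$ is an admissible matrix. Completing the square
gives $\mathbf s(\zeta,\eta)\ge\delta|\zeta-\mathbf c\eta|^2$. Put
$R=\nabla_x-\mathbf c\nabla_y$. In the first-order terms of \eqref{eq:form} with
$\psi=\phi$, substitute $\nabla_x=R+\mathbf c\nabla_y$ and use
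$2\iint F\phi\,\pd_j\phi=-\iint(\pd_jF)\phi^2$. The result is
\begin{equation}\label{eq:ol0}
\langle\phi,\cL\phi\rangle\le-\frac\delta2\|R\phi\|^2+C\|\phi\|^2 .
\end{equation}

Next we show that, for all $p,p'$ and every derivative $\pd_l$ in $y$,
\begin{equation}\label{eq:ol1}
\Big|\iint F\,\pd_p\phi\,\pd_{p'}\pd_l\phi\Big|
\le C\|\phi\|_1\big(\|\phi\|_1+\|R\pd_l\phi\|\big).
\end{equation}
This is clear if $\pd_{p'}$ is the identity, and follows by one integration by parts in
$y_l$ if $\pd_p$ is the identity. The substitution $\nabla_x=R+\mathbf c\nabla_y$
reduces the other cases to the one where $\pd_{p'}=\pd_j$ is a derivative in $y$ and
$\pd_p\phi$ is replaced with either $R_i\phi$ or a derivative $\pd_k\phi$ in $y$. For
$R_i\phi$, we have
$$
\iint F\,R_i\phi\,\pd_j\pd_l\phi=-\iint\pd_l(FR_i\phi)\,\pd_j\phi,\qquad
\pd_lR\phi=R\pd_l\phi-(\pd_l\mathbf c)\nabla_y\phi,
$$
which gives \eqref{eq:ol1}. For $\pd_k\phi$, integrate by parts using the identity
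\begin{equation}\label{eq:chr}
2\pd_k\phi\,\pd_j\pd_l\phi=\pd_j(\pd_k\phi\,\pd_l\phi)+\pd_l(\pd_k\phi\,\pd_j\phi)
-\pd_k(\pd_j\phi\,\pd_l\phi).
\end{equation}
This proves \eqref{eq:ol1}. Identity \eqref{eq:chr} relies on $\phi$ being a real scalar
function, and it is what replaces {\bf A5}.

Write $\rho_k^2=\sum\|R\pd_{l_1}\cdots\pd_{l_k}\phi\|^2$, where the sum is over all
$l_1,\dots,l_k$. Then
\begin{equation}\label{eq:ol2}
\|\nabla_y^j\phi\|_1\le\rho_j+C\|\phi\|_{\cH^{j+1}(H)} .
\end{equation}
Integration by parts in $y$ gives
$$
-\langle(-\Delta_y)^k\phi,\cL\phi\rangle=\sum\iint
\pd_{l_1}\cdots\pd_{l_k}(\mathbf a^{pp'}\pd_p\phi)\;\pd_{p'}\pd_{l_1}\cdots\pd_{l_k}\phi .
$$
Expand by the Leibniz rule. To the terms with no derivative on $\mathbf a^{pp'}$, apply
\eqref{eq:ol0}. To the terms with exactly one, apply \eqref{eq:ol1} with a derivative of
order $k-1$ in place of $\phi$. After one more integration by parts in $y$, the remaining
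terms are bounded by $C\sum_{j<k}\|\nabla_y^j\phi\|_1^2$. With \eqref{eq:ol2} and Young's
inequality, we obtain
$$
\langle(-\Delta_y)^k\phi,\cL\phi\rangle\le-\frac\delta4\rho_k^2+C\sum_{j<k}\rho_j^2
+C\|\phi\|_{\cH^k(H)}^2,\qquad0\le k\le n .
$$
Multiply by $\eps^k$ and sum over $k$. For small $\eps$, the coefficient of each
$\rho_j^2$ is at most $-\delta\eps^j/8$, and \eqref{eq:ol2} completes the proof.
\end{proof}

\begin{theorem}\label{th:factor}
Under assumptions {\bf B1}--{\bf B3}, equation \eqref{eq:spde} has a unique generalized
solution $u$, and $\mbE\|u(t)\|_{L_2(\bR^d)}^2\le C\sD^2$ for almost all $t$. The sums
$\sum_nq^nu^{(n)}$, with $u^{(n)}$ from \eqref{eq:iter}, converge to $u$ weakly in
$L_2(\Omega\times(0,T)\times\bR^d)$ as $q\uparrow1$.
\end{theorem}

\begin{proof}
Let $\cL$, $n$, and $\Lambda$ be as in Lemma \ref{lm:ol}. Suppose that
$U\in L_2((0,T);\cH^{1-n}(V))$ satisfies $\dot U=\cL^*U+\Phi$, with $U(0)\in\cH^{-n}(H)$
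and $\Phi\in L_2((0,T);\cH^{1-n}(V'))$. By \eqref{eq:form}, $\cL^*$ is bounded from
$\cH^{1-n}(V)$ to $\cH^{-1-n}(V')$. These two spaces form a normal triple with
$\cH^{-n}(H)$, normed by $\langle U,\Lambda^{-1}U\rangle^{1/2}$. Therefore, with
$\phi=\Lambda^{-1}U$,
$$
\frac d{dt}\langle U,\phi\rangle=2\langle\Lambda\phi,\cL\phi\rangle+2\Phi(\phi).
$$
Lemma \ref{lm:ol} and the Gronwall inequality give
\begin{equation}\label{eq:Uest}
\int_0^T\|U\|_{\cH^{-1-n}(V)}^2dt\le
C\Big(\|U(0)\|_{\cH^{-n}(H)}^2+\int_0^T\|\Phi\|_{\cH^{1-n}(V')}^2dt\Big).
\end{equation}

If $u$ is a generalized solution with zero input, then \eqref{eq:Uest} with $n$ large
shows that $U^h=0$ for every $h$. In particular, for almost all $t$,
$$
\mbE\Big(u(t)\exp\Big(\ri\int_0^th_kdw_k\Big)\Big)=0
$$
for all $h$ from a countable dense subset of $L_2((0,T);\ell_2)$. These exponentials are
total in $L_2(\Omega,\cF_t)$, so $u=0$. This proves uniqueness.

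To prove existence, let $u^q=\sum_nq^nu^{(n)}$ be the traditional solution of
\eqref{eq:q} constructed in Step 1 of the proof of Theorem \ref{th:main}. Fix $h$. The
corresponding measure $U^h_q$ satisfies \eqref{eq:U} with $q\cM$ and $qg$ in place of
$\cM$ and $g$; denote the resulting objects by $\cL_q$ and $\Phi_q$. Condition
\eqref{eq:symb} holds for all $0<q\le1$.

Put $n=m+3$, $\varkappa(y)=(1+|y|^2)^{m+1}$, and $U=\varkappa U^h_q$. Then $U$ satisfies
the equation with the operator $\phi\mapsto\varkappa^{-1}\cL_q(\varkappa\phi)$ and the
free term $\phi\mapsto\Phi_q(\varkappa\phi)$. This operator has the same principal symbol
as $\cL_q$, and its coefficients are admissible uniformly in $q$. The process $Y^h$ has
bounded moments of all orders, and functions from $\cH^{n-1}$ are bounded together with
their gradients. It follows that $U\in L_2((0,T);\cH^{1-n}(V))$ and that the right-hand
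side of \eqref{eq:Uest} is at most $C(h)\sD^2$. Thus
\begin{equation}\label{eq:Uq}
\int_0^T\|\varkappa U^h_q\|_{\cH^{-m-4}(V)}^2dt\le C(h)\sD^2,\qquad0<q<1 .
\end{equation}
By \eqref{eq:ito} and {\bf A2},
$$
\frac d{dt}\mbE\|u^q\|_H^2\le C_2\mbE\|u^q\|_H^2+\mbE\|g\|_\bH^2
+2\big\langle\varkappa U^0_q,\varkappa^{-1}(f+q^2\cM^*g)\big\rangle .
$$
The norm of $\varkappa^{-1}(f+q^2\cM^*g)$ in $L_2((0,T);\cH^{m+4}(V'))$ is at most $C\sD$.
Using \eqref{eq:Uq} with $h=0$, we get $\sup_t\mbE\|u^q(t)\|_H^2\le C\sD^2$.

Let $u$ be any weak limit point of $u^q$ in $\mbL^0(H)$ as $q\uparrow1$. It satisfies the
same bound for almost all $t$. Along the corresponding sequence, $U^h_q\to U^h$ in the
sense of distributions for every $h$, and hence, by \eqref{eq:Uq}, weakly in
$L_2((0,T);\cH^{-m-4}(V))$. Passing to the limit in \eqref{eq:U}, we see that $u$ is a
generalized solution. By uniqueness, the whole family $u^q$ converges. Theorem
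\ref{th:factor} is proved.
\end{proof}

\begin{remark}
When both Corollary \ref{cor:spde} and Theorem \ref{th:factor} apply, the two solutions
coincide, since each is the limit of $u^q$. One case is not decided by these results: the
real equation \eqref{eq:spde} with $d\ge2$, when \eqref{eq:MY} fails and the coefficients
are smooth functionals of the whole past of the noise that do not reduce to a
finite-dimensional diffusion.
\end{remark}

\end{document}
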